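\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{Secrecy Outage of Non-orthogonal Multiple Access in Large-Scale Networks: A Short Proof by Counting Poisson Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Qin, Elkashlan, Gao and Hanzo obtained four expressions for the secrecy outage probability (SOP) of non-orthogonal multiple access (NOMA) among Poisson distributed eavesdroppers. Two concern a single-antenna base station, and two concern a multiple-antenna base station that emits artificial noise. This paper derives all four from one elementary lemma. A Gamma distributed gain is read as an arrival time of a Poisson process, so that noise, path loss and each interferer contribute separate counts. The proof needs no quadrature, no density of a sum of interference terms and no distinction between power ratios. It also leads to two corrections: 1) the original multiple-antenna expressions rest on an independence assumption that the signal model does not satisfy, and we prove both those expressions under that assumption and the exact ones without it; 2) in the single-antenna scenario the weaker user has an outage floor, so its secrecy diversity order is zero unless the eavesdroppers' signal-to-noise ratio is suitably bounded.
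\end{abstract}

\section{Introduction}

In power-domain NOMA, two users share a resource block and the stronger one cancels the signal of the weaker one. Ding \emph{et al.}~\cite{Ding} analyzed this scheme for users scattered in a disc. Physical layer security, which goes back to Wyner~\cite{Wyner}, asks at what rate such users can be served without informing an eavesdropper (Eve). Goel and Negi~\cite{Goel} proposed artificial noise (AN) for this purpose, and Zhang \emph{et al.}~\cite{Zhang} studied AN in Poisson networks.

Liu \emph{et al.}~\cite{Liu} brought these subjects together. Their main result consists of the SOP of each member of a NOMA pair, with channel ordering \cite[Theorems 1, 2]{Liu} and with AN \cite[Theorems 3, 4]{Liu}. The proof takes six lemmas and four appendices. It uses Gauss--Chebyshev quadrature, a multinomial expansion, a two-case density for the interference at the weaker user, and the generalized integer Gamma density for the interference at an Eve. Later analyses of related models by Abolpour \emph{et al.}~\cite{Abolpour} and Yue \emph{et al.}~\cite{Yue} also rely on this quadrature.

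Links with Gamma distributed gains have a literature of their own. Hunter \emph{et al.}~\cite{Hunter} expressed the success probability through derivatives of a Laplace transform, and Yu \emph{et al.}~\cite{Yu} developed this into a general framework. Torrieri and Valenti~\cite{Torrieri} obtained finite sums for Gamma distributed interferers. Our Lemma~\ref{lem:count} is a probabilistic form of these calculations, based on the classical relation between Gamma and Poisson laws. The treatment of a signal-to-interference-plus-noise ratio (SINR) as an indefinite Gaussian quadratic form, used in Section~III-B, is also known; see Al-Naffouri \emph{et al.}~\cite{AlNaffouri}.

\subsection{Motivation and Contribution}

The six distributions computed separately in~\cite{Liu} all come from one event: a Gamma variable exceeds a sum of independent terms. Forming the density of that sum is what makes the original proof long, and the sum never has to be formed. Our contributions are as follows.

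\begin{itemize}
\item We evaluate the probability of this event once, in Lemma~\ref{lem:count}. The four SOP expressions then follow by inserting parameters, in Theorems~\ref{thm:siso} and~\ref{thm:dec}. These two theorems and Lemmas~\ref{lem:count} and~\ref{lem:eve} are the entire new proof.
\item For a single antenna, our expressions are exact. Those of~\cite{Liu} are their quadrature approximations.
\item With AN, the proofs in~\cite{Liu} treat different projections of one channel vector as independent. Theorem~\ref{thm:dec} makes the same assumption and gives the same expressions. Proposition~\ref{prop:diff} shows that they are false without it. Theorem~\ref{thm:exact} gives the SOP of the actual signal model, which to our knowledge is new, from the same two lemmas.
\item We confirm the secrecy diversity order of the stronger user and correct that of the weaker user. Similar floors under fixed power allocation appear in other NOMA models in Tran \emph{et al.}~\cite{Tran} and Lei \emph{et al.}~\cite{Lei}.
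\end{itemize}

The large-array approximations of~\cite{Liu} and its product formula for the SOP of a pair are neither used nor treated here. Statement numbers refer to the arXiv version of~\cite{Liu}.

\subsection{Organization}

Section II contains the two lemmas and the single-antenna scenario. Section III treats AN. Section IV evaluates the outage floor, and Section V concludes. The appendices only translate our expressions into the notation of~\cite{Liu}, and no proof depends on them.

\section{Secrecy Outage with Channel Ordering}

A base station (BS) at the origin serves $M$ users, placed independently and uniformly in a disc of radius $R_D$. A user at distance $d$ has gain $X/(1+d^\alpha)$, where $X$ is unit exponential and $\alpha>0$. The ordered gains are $H_1\le\dots\le H_M$. Users $m<n$ are paired, with power fractions $a_m>a_n>0$ and $a_m+a_n=1$. The Eves form a Poisson point process of density $\lambda_e>0$ outside the disc of radius $r_p>0$. Eve $e$ has distance $d_e$ and unit exponential fading $X_e$. All fading variables and the two sets of locations are independent.

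With transmit signal-to-noise ratios (SNRs) $\rho_b$ and $\rho_e$, the model of~\cite{Liu} is
\begin{equation}\label{eq:siso}
\gamma_{B_\kappa}=\frac{a_\kappa H_\kappa}{w_\kappa H_\kappa+1/\rho_b},\qquad
\gamma_{E_\kappa}=\rho_e a_\kappa\max_e X_e d_e^{-\alpha},\qquad \kappa\in\{m,n\},
\end{equation}
where $w_n=0$ and $w_m=a_n$. For a target rate $R_\kappa>0$, the SOP $P_\kappa$ is the probability that $[\log_2(1+\gamma_{B_\kappa})-\log_2(1+\gamma_{E_\kappa})]^+<R_\kappa$. Put $\psi_\kappa(x)=2^{R_\kappa}(1+x)-1$, and let $F_{E_\kappa}$ be the cumulative distribution function (CDF) of $\gamma_{E_\kappa}$. Whenever $\gamma_{B_\kappa}$ and $\gamma_{E_\kappa}$ are independent,
\begin{equation}\label{eq:sop}
P_\kappa=\int_0^\infty\Pr\{\gamma_{B_\kappa}<\psi_\kappa(x)\}\,dF_{E_\kappa}(x).
\end{equation}

\subsection{Channel Statistics}

We use two textbook facts~\cite{Kingman}.
\begin{enumerate}
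\item A unit-rate Poisson process on $[0,\infty)$ has independent Poisson counts on disjoint intervals, and its $N$-th arrival time has the law $\mathrm{Gamma}(N,1)$.
\item If the points of a Poisson process are retained independently, with a probability depending on location, the retained points form a Poisson process whose intensity is multiplied by that probability.
\end{enumerate}

Let $\delta=2/\alpha$, and let $\Gamma(\cdot,\cdot)$ be the upper incomplete Gamma function, with $\Gamma(\cdot,\infty)=0$. Define
\begin{gather*}
\Pi_i(v)=\frac{v^ie^{-v}}{i!},\qquad
\beta_q(k,v)=\binom{k+q-1}{q}\frac{v^q}{(1+v)^{k+q}},\\
A_u(t;r_1,r_2)=\frac{\delta}{u!\,t^\delta}\big[\Gamma(u+\delta,tr_1^\alpha)-\Gamma(u+\delta,tr_2^\alpha)\big].
\end{gather*}
Summation indices are nonnegative integers.

\begin{lemma}\label{lem:count}
Let $G\sim\mathrm{Gamma}(N,1)$ and $Y_j\sim\mathrm{Gamma}(k_j,1)$, $1\le j\le J$, be independent, with positive integer shapes and $J\ge0$. For $t>0$, $v_0,\dots,v_J\ge0$ and $0\le r_1<r_2\le\infty$,
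\begin{equation}\label{eq:count}
\int_{r_1}^{r_2}\Pr\Big\{G>v_0+tr^\alpha+\sum_j v_jY_j\Big\}\,2r\,dr
=\sum_{i+u+q_1+\dots+q_J<N}\Pi_i(v_0)\,A_u(t;r_1,r_2)\prod_j\beta_{q_j}(k_j,v_j).
\end{equation}
\end{lemma}

\begin{proof}
Realize $G$ as the $N$-th arrival time of a unit-rate Poisson process independent of the $Y_j$. The event says that fewer than $N$ arrivals fall in an initial interval of length $v_0+tr^\alpha+\sum_jv_jY_j$. Cut this interval into consecutive pieces, one for each summand. Given the $Y_j$, the pieces have independent Poisson counts, so the conditional probability is
\[
\sum_{i+u+q_1+\dots+q_J<N}\Pi_i(v_0)\,\Pi_u(tr^\alpha)\prod_j\Pi_{q_j}(v_jY_j).
\]
No two factors share a variable, so each is integrated separately. For $Y\sim\mathrm{Gamma}(k,1)$,
\[
\E\,\Pi_q(vY)=\frac{v^q}{q!\,(k-1)!}\int_0^\infty y^{k+q-1}e^{-(1+v)y}\,dy=\beta_q(k,v).
\]
The substitution $z=tr^\alpha$ gives $\int_{r_1}^{r_2}\Pi_u(tr^\alpha)\,2r\,dr=A_u(t;r_1,r_2)$.
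\end{proof}

For a user placed uniformly in the ring $r_1\le r\le r_2$, dividing \eqref{eq:count} by $r_2^2-r_1^2$ averages over its position. For the Eves we need only $N=1$, where the sum has a single term. Put
\[
L(t)=\pi\lambda_eA_0(t;r_p,\infty)=\pi\lambda_e\delta\,t^{-\delta}\,\Gamma(\delta,r_p^\alpha t).
\]

\begin{lemma}\label{lem:eve}
Suppose that the Eves' SINRs are independent given their locations. Suppose also that at distance $r$ the SINR exceeds $x$ with probability $\Pr\{X>tr^\alpha+\sum_jv_jY_j\}$, where $X$ is unit exponential and independent of the $Y_j$ of Lemma~\ref{lem:count}. Then the largest SINR is at most $x$ with probability
\[
\exp\Big\{-L(t)\prod_j(1+v_j)^{-k_j}\Big\}.
\]
\end{lemma}

\begin{proof}
Retain the Eves whose SINR exceeds $x$. Their number is Poisson, and its mean is $\pi\lambda_e$ times \eqref{eq:count} with $N=1$, $v_0=0$ and $(r_1,r_2)=(r_p,\infty)$. The required probability is that this number is zero.
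\end{proof}

\subsection{Secrecy Outage Probability}

Define
\[
F(y)=1-\frac{e^{-y}A_0(y;0,R_D)}{R_D^2},\qquad
W_k(z)=\sum_{j=k}^M\binom Mj z^j(1-z)^{M-j},\qquad
y_\kappa(x)=\frac{\psi_\kappa(x)}{\rho_b[a_\kappa-w_\kappa\psi_\kappa(x)]^+}.
\]
A positive number divided by zero is read as $\infty$, and $F(\infty)=1$.

\begin{theorem}[{Exact form of \cite[Theorems 1, 2]{Liu}}]\label{thm:siso}
For $\kappa\in\{m,n\}$, the SOP under \eqref{eq:siso} is
\begin{equation}\label{eq:thm1}
P_\kappa=\int_0^\infty W_\kappa\big(F(y_\kappa(x))\big)\,dF_{E_\kappa}(x),\qquad
F_{E_\kappa}(x)=\exp\Big\{-L\Big(\frac{x}{\rho_ea_\kappa}\Big)\Big\}.
\end{equation}
For $\kappa=m$, the integrand equals one when $x\ge\tau_m:=2^{-R_m}/a_n-1$.
\end{theorem}

\begin{proof}
An unordered gain exceeds $y$ when $X>y+yd^\alpha$, so its CDF is $F$ by Lemma~\ref{lem:count} with $N=1$ and $J=0$. Next, $H_\kappa<y$ means that at least $\kappa$ of the $M$ gains are below $y$, which has probability $W_\kappa(F(y))$. By \eqref{eq:siso}, $\gamma_{B_\kappa}<\psi_\kappa(x)$ is equivalent to $H_\kappa<y_\kappa(x)$, and $y_m(x)=\infty$ exactly when $x\ge\tau_m$. Lemma~\ref{lem:eve} with $J=0$ gives $F_{E_\kappa}$. Now apply \eqref{eq:sop}.
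\end{proof}

\subsection{Secrecy Diversity Order Analysis}

The secrecy diversity order of an outage probability $P$ is $-\lim\log P/\log\rho_b$, as $\rho_b\to\infty$ with $\rho_e$ fixed. The pair is in outage when at least one member is. Let $\ell=\E[1+d^\alpha]=1+2R_D^\alpha/(\alpha+2)$.

\begin{corollary}\label{cor:div}
As $\rho_b\to\infty$, the following statements hold.
\begin{enumerate}
\item $\rho_b^nP_n\to\binom Mn(\ell/a_n)^n\,\E[\psi_n(\gamma_{E_n})^n]\in(0,\infty)$. Hence user $n$ has order $n$.
\item $P_m\to\Pr\{\gamma_{E_m}\ge\tau_m\}>0$. Hence user $m$ and the pair have order $0$.
\item If $0<\tau<\tau_m$, then conditionally on $\gamma_{E_m}\le\tau$, user $m$ and the pair have order $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $F(y)=\E[1-e^{-(1+d^\alpha)y}]\le\ell y$, and $W_k(z)\le\binom Mkz^k$ by the union bound. In both bounds the ratio of the two sides tends to one at zero. So, wherever $y_\kappa(x)$ is finite, $\rho_b^\kappa$ times the integrand of \eqref{eq:thm1} is bounded by and converges to
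\[
\binom M\kappa\big(\ell\rho_by_\kappa(x)\big)^\kappa,
\]
which does not depend on $\rho_b$.

For $\kappa=n$ this is a polynomial in $x$. It is integrable because $1-F_{E_n}(x)\le L(x/(\rho_ea_n))$ decays exponentially, and dominated convergence gives 1).

For $\kappa=m$ the integrand of \eqref{eq:thm1} tends to zero on $x<\tau_m$ and equals one elsewhere. This gives 2), the limit being positive because $L>0$.

On $[0,\tau]$ the dominating function for $\kappa=m$ is bounded and positive, so the conditional SOP of user $m$ is asymptotic to a positive multiple of $\rho_b^{-m}$. That of user $n$ is at most $P_n/F_{E_m}(\tau)=O(\rho_b^{-n})$. The conditional SOP of the pair lies between the first of these and their sum, which gives 3).
\end{proof}

\begin{remark}
Corollary 2 and Proposition 2 of~\cite{Liu} state order $m$ without conditioning. Their derivation omits the term $1-F_{E_m}(\tau_m)$, which is present in \cite[Theorem 2]{Liu}, and the integral $Q_2$ in that corollary diverges at $\tau_m$. Statement 3) is a valid replacement. In both 2) and 3), the weaker user determines the order of the pair.
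\end{remark}

\section{Secrecy Outage with Artificial Noise}

The BS now has $N=N_A\ge3$ antennas, signal power $P_S=\theta P_T$ and AN power $P_A=(1-\theta)P_T$, where $0<\theta<1$. Put $\eta=P_A/(N-1)$. User $n$ is uniform in the disc of radius $R_{D_1}$, and user $m$ is independently uniform in the ring between $R_{D_1}$ and $R_{D_2}$. The Eves are placed as before.

The channels $\bh_m,\bh_n,\bh_e$ are independent $\mathcal{CN}(\mathbf 0,\mathbf I_N)$ row vectors. Let $\bu_\kappa=\bh_\kappa^\dagger/\|\bh_\kappa\|$, and choose $\bV_\kappa$ so that $[\bu_\kappa,\bV_\kappa]$ is unitary. The SINRs of~\cite{Liu} are
\begin{align}
\gamma_{B_n}&=\frac{a_nP_S\|\bh_n\|^2}{1+d_n^\alpha+a_m\eta\|\bh_n\bV_m\|^2},\label{eq:Bn}\\
\gamma_{B_m}&=\frac{a_mP_S\|\bh_m\|^2}{1+d_m^\alpha+a_n\eta\|\bh_m\bV_n\|^2+a_nP_S|\bh_m\bu_n|^2},\label{eq:Bm}\\
\gamma_{E_\kappa}&=\max_e\frac{a_\kappa P_S|\bh_e\bu_\kappa|^2}{d_e^\alpha+a_m\eta\|\bh_e\bV_m\|^2+a_n\eta\|\bh_e\bV_n\|^2}.\label{eq:E}
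\end{align}
The terms of the forms $\|\bh\|^2$, $\|\bh\bV\|^2$ and $|\bh\bu|^2$ in these expressions are Gamma distributed, with shapes $N$, $N-1$ and $1$.

Appendices B--D of~\cite{Liu} compute with these terms as if they were mutually independent. We call the model in which they are replaced by independent variables with the same laws the \emph{decoupled model}. We treat it first, and then treat \eqref{eq:Bn}--\eqref{eq:E} as they stand.

\subsection{Secrecy Outage Probability of the Decoupled Model}

\begin{theorem}[{\cite[Theorems 3, 4]{Liu}}]\label{thm:dec}
In the decoupled model, the SOP of user $\kappa\in\{m,n\}$ is
\begin{equation}\label{eq:thm2}
P_\kappa^{\rm dec}=\int_0^\infty\Big[1-S_\kappa\Big(\frac{\psi_\kappa(x)}{a_\kappa P_S}\Big)\Big]\,dF^{\rm dec}_{E_\kappa}(x),
\end{equation}
where
\begin{align}
S_n(t)&=\frac1{R_{D_1}^2}\sum_{i+u+q<N}\Pi_i(t)\,A_u(t;0,R_{D_1})\,\beta_q(N-1,a_m\eta t),\label{eq:Sn}\\
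S_m(t)&=\frac1{R_{D_2}^2-R_{D_1}^2}\sum_{i+u+q+l<N}\Pi_i(t)\,A_u(t;R_{D_1},R_{D_2})\,\beta_q(N-1,a_n\eta t)\,\beta_l(1,a_nP_St),\label{eq:Sm}\\
F^{\rm dec}_{E_\kappa}(x)&=\exp\Big\{-\frac{L(t)}{[(1+a_m\eta t)(1+a_n\eta t)]^{N-1}}\Big\},\qquad t=\frac{x}{a_\kappa P_S}.\label{eq:FEdec}
\end{align}
\end{theorem}

\begin{proof}
Clear the denominators in \eqref{eq:Bn}--\eqref{eq:E}. An SINR for message $\kappa$ exceeds $a_\kappa P_St$ exactly on the following events:
\[
\begin{array}{lll}
\text{user }n:& G>t+td_n^\alpha+a_m\eta t\,Y_1, & \text{shapes }(N;\,N-1),\\[2pt]
\text{user }m:& G>t+td_m^\alpha+a_n\eta t\,Y_1+a_nP_St\,Y_2, & \text{shapes }(N;\,N-1,\,1),\\[2pt]
\text{Eve }e:& X>td_e^\alpha+a_m\eta t\,Y_1+a_n\eta t\,Y_2, & \text{shapes }(1;\,N-1,\,N-1).
\end{array}
\]
By Lemma~\ref{lem:count}, the first two have probabilities \eqref{eq:Sn} and \eqref{eq:Sm}. Lemma~\ref{lem:eve} turns the third into \eqref{eq:FEdec}. The users' SINRs have no atoms, so \eqref{eq:sop} gives \eqref{eq:thm2}.
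\end{proof}

\begin{remark}
The case $\theta=1/N$ needs no separate treatment. The two cases in \cite[Theorem 4]{Liu} and the alternating sums in \cite[Lemma 6]{Liu} are partial fraction expansions of the products above; see Appendix B.
\end{remark}

\subsection{Secrecy Outage Probability of the Signal Model}

The dependence ignored so far is governed by one number, the beam overlap $c=|\bu_m^\dagger\bu_n|^2$. Let $\bar\kappa$ denote the user other than $\kappa$, and put
\[
\omega_n=a_m\eta(1-c),\qquad \omega_m=a_n\eta(1-c)+a_nP_Sc .
\]
For $x>0$, put $t=x/(a_\kappa P_S)$, $b=\eta t$ and
\[
\xi_\pm=\frac{1-b\pm\sqrt{(1+b)^2-4a_{\bar\kappa}b(1+a_\kappa b)(1-c)}}{2}.
\]

\begin{lemma}\label{lem:exact}
Given $\bu_m$ and $\bu_n$ with $c<1$, the CDF of \eqref{eq:E} is
\begin{equation}\label{eq:FEc}
F_{E_\kappa}(x\mid c)=\exp\Big\{-L\Big(\frac t{\xi_+}\Big)\frac{\xi_+}{\xi_+-\xi_-}\Big(\frac{\xi_+}{\xi_++b}\Big)^{N-2}\Big\}
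\end{equation}
if $\xi_+>0$, and is one otherwise.
\end{lemma}

\begin{proof}
Since $\bV_\kappa\bV_\kappa^\dagger=\mathbf I-\bu_\kappa\bu_\kappa^\dagger$, Eve $e$ exceeds $x$ exactly when $\bh_e\mathbf Q\bh_e^\dagger>td_e^\alpha$, where
\begin{align*}
\mathbf Q&=\bu_\kappa\bu_\kappa^\dagger-b\,(a_m\bV_m\bV_m^\dagger+a_n\bV_n\bV_n^\dagger)\\
&=(1+a_\kappa b)\,\bu_\kappa\bu_\kappa^\dagger+a_{\bar\kappa}b\,\bu_{\bar\kappa}\bu_{\bar\kappa}^\dagger-b\,\mathbf I .
\end{align*}
On the span of the two beams, $\mathbf Q+b\mathbf I$ has trace $1+b$ and determinant $a_{\bar\kappa}b(1+a_\kappa b)(1-c)$. On the orthogonal complement it vanishes. Hence $\mathbf Q$ has eigenvalues $\xi_+$, $\xi_-$ and $-b$, the last repeated $N-2$ times. The first expression shows that $\mathbf Q$ is nonpositive on $\bu_\kappa^\perp$. It therefore has at most one positive eigenvalue, and $\xi_-\le0$.

If $\xi_+\le0$, no Eve exceeds $x$. Otherwise, by the unitary invariance of $\bh_e$, the event reads
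\[
X>\frac{t}{\xi_+}d_e^\alpha+\frac{-\xi_-}{\xi_+}Y_1+\frac{b}{\xi_+}Y_2,
\]
with independent Gamma variables of shapes $(1;\,1,\,N-2)$. Apply Lemma~\ref{lem:eve}.
\end{proof}

With $(r_1,r_2)=(0,R_{D_1})$ for user $n$ and $(r_1,r_2)=(R_{D_1},R_{D_2})$ for user $m$, define
\[
T_\kappa(t)=\frac1{r_2^2-r_1^2}\sum_{i+u<N}\Pi_i(t)A_u(t;r_1,r_2),\qquad T_\kappa(\infty)=0.
\]

\begin{theorem}\label{thm:exact}
Under \eqref{eq:Bn}--\eqref{eq:E}, the SOP of user $\kappa\in\{m,n\}$ is
\begin{equation}\label{eq:thm3}
P_\kappa^{AN}=\int_0^1(N-1)(1-c)^{N-2}\int_0^\infty\Big[1-T_\kappa\Big(\frac{\psi_\kappa(x)}{[a_\kappa P_S-\omega_\kappa\psi_\kappa(x)]^+}\Big)\Big]\,dF_{E_\kappa}(x\mid c)\,dc .
\end{equation}
\end{theorem}

\begin{proof}
Let $Z_\kappa=\|\bh_\kappa\|^2/(1+d_\kappa^\alpha)$. By Lemma~\ref{lem:count} with $J=0$, we have $\Pr\{Z_\kappa>t\}=T_\kappa(t)$. Since $\bh_\kappa=\|\bh_\kappa\|\bu_\kappa^\dagger$,
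\begin{equation}\label{eq:proj}
|\bh_\kappa\bu_{\bar\kappa}|^2=c\|\bh_\kappa\|^2,\qquad
\|\bh_\kappa\bV_{\bar\kappa}\|^2=(1-c)\|\bh_\kappa\|^2,\qquad
\gamma_{B_\kappa}=\frac{a_\kappa P_SZ_\kappa}{\omega_\kappa Z_\kappa+1}.
\end{equation}
The norm of an isotropic Gaussian vector is independent of its direction. Given the beams, $Z_\kappa$ therefore keeps its law and is independent of $\gamma_{E_\kappa}$. So \eqref{eq:sop} and Lemma~\ref{lem:exact} give the inner integral.

Finally, $c=X/(X+Y)$, where $X=|\bh_m\bu_n|^2$ and $Y=\|\bh_m\bV_n\|^2$ are independent with shapes $1$ and $N-1$. Thus $\Pr\{c>s\}=\E\,e^{-sY/(1-s)}=(1-s)^{N-1}$, which gives the outer density.
\end{proof}

\begin{proposition}\label{prop:diff}
For each of the two users, there are parameters for which $P_\kappa^{\rm dec}\ne P_\kappa^{AN}$.
\end{proposition}

\begin{proof}
By \eqref{eq:proj}, $\gamma_{B_m}<a_mP_S/(a_n\min\{P_S,\eta\})$. Hence $P_m^{AN}=1$ once $2^{R_m}-1$ reaches this bound. On the other hand, $P_m^{\rm dec}<1$ for every $R_m$, because $S_m>0$.

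For user $n$, let $\lambda_e\to0$. In both models $\gamma_{E_n}\to0$ in probability, so the SOP tends to $\Pr\{\gamma_{B_n}<a_nP_St\}$ with $t=(2^{R_n}-1)/(a_nP_S)$. For $G\sim\mathrm{Gamma}(N,1)$ we have $\Pr\{G<v\}\le v^N/N!$, and the ratio of the two sides tends to one as $v\to0$. Also, $\omega_n$ is bounded. By dominated convergence, the two limiting SOPs, multiplied by $N!/t^N$, tend as $t\to0$ to
\[
\E[(1+d_n^\alpha)^N]\quad\text{and}\quad\E[(1+d_n^\alpha+a_m\eta Y_1)^N],
\]
for the signal model and the decoupled model respectively. These differ. It suffices to take $R_n$ small and then $\lambda_e$ small.
\end{proof}

\section{Numerical Results}

We evaluate the floor $1-F_{E_m}(\tau_m)$ of Corollary~\ref{cor:div} directly; no simulation is involved. Take the values $\alpha=4$, $a_m=0.6$, $R_m=0.1$, $\lambda_e=10^{-3}$ and $r_p=10$ used in~\cite{Liu}. Then $\tau_m\approx1.333$ and
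\[
L(t)=\tfrac12\pi^{3/2}\lambda_e\,t^{-1/2}\,\mathrm{erfc}(r_p^2\sqrt t).
\]
At $\rho_e=10$~dB, where the diversity plots of~\cite{Liu} are drawn, the floor is below $10^{-900}$. This explains why those plots show slope $m$. At $\rho_e=40$~dB the floor is about $6.5\times10^{-3}$.

\section{Conclusions}

The four SOP expressions of~\cite{Liu} were derived by cutting one interval of a Poisson process into pieces and counting the arrivals in each. For a single antenna, this gave exact expressions and a corrected diversity order. With AN, it gave the original expressions under the independence assumption on which they rest. A two-dimensional eigenvalue calculation then removed that assumption, at the cost of one integral over the beam overlap.

\section*{Appendix A: Comparison with Theorems 1 and 2 of~\cite{Liu}}

Differentiating $F_{E_\kappa}$ in \eqref{eq:thm1} gives the density in \cite[Lemma 3]{Liu}. The derivative of $W_k$ telescopes to $\varphi_kz^{k-1}(1-z)^{M-k}$, where $\varphi_k=k\binom Mk$. Hence
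\begin{equation}\label{eq:W}
W_k(z)=\varphi_k\sum_{p=0}^{M-k}\binom{M-k}{p}\frac{(-1)^p}{k+p}z^{k+p}.
\end{equation}
Writing the user's distance as $r(\phi)=R_D(1+\cos\phi)/2$, we have
\[
F(y)=\frac12\int_0^\pi\big(1-e^{-(1+r(\phi)^\alpha)y}\big)(1+\cos\phi)\sin\phi\,d\phi .
\]
The $K$-point midpoint rule for this integral is the sum $F_K(y)=\sum_{k=0}^Kb_ke^{-c_ky}$ of~\cite{Liu}, with $c_0=0$ and with the printed weights $b_k$ halved. The printed weights lack the factor $1/2$ and would converge to $2F$.

Replace $F$ by $F_K$ in \eqref{eq:thm1}, on $x<\tau_m$ only when $\kappa=m$, and expand the powers in \eqref{eq:W}. The result is the pair of printed expressions. Since $F_K\to F$ pointwise and $0\le F_K\le\pi$, they converge to \eqref{eq:thm1} as $K\to\infty$.

\section*{Appendix B: Comparison with Theorems 3 and 4 of~\cite{Liu}}

\emph{User $n$.} With $t=x/(a_nP_S)$, the term $(p,q,u)$ of the triple sum in \cite[Lemma 4]{Liu}, including its prefactor, is the term $(i,u,q)$ of \eqref{eq:Sn} with $i=p-q-u$.

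\emph{User $m$.} Put $t=x/(a_mP_S)$, $s=a_nt$ and $g(s)=(1+\eta s)^{1-N}(1+P_Ss)^{-1}$. Leibniz's rule gives
\[
\sum_{j+l=q}\beta_j(N-1,\eta s)\,\beta_l(1,P_Ss)=\frac{(-s)^q}{q!}\,g^{(q)}(s).
\]
If $\theta=1/N$, then $\eta=P_S$ and $g(s)=(1+P_Ss)^{-N}$. Otherwise, summing a geometric series shows that
\[
g(s)=\frac{(1-\eta/P_S)^{1-N}}{P_S}\bigg[\frac1{s+1/P_S}-\sum_{l=0}^{N-2}\frac{(1/\eta-1/P_S)^l}{(s+1/\eta)^{l+1}}\bigg].
\]
Differentiating $q$ times and putting $i=p-q-u$ turns \eqref{eq:Sm} into the two cases of \cite[Lemma 5]{Liu}.

\emph{Eves.} With $\tau_1=1/(a_m\eta)$ and $\tau_2=1/(a_n\eta)$, expansion at the two poles gives
\[
[(1+a_m\eta t)(1+a_n\eta t)]^{1-N}=(-\tau_1\tau_2)^{N-1}\sum_{i=1}^2\sum_{j=1}^{N-1}\binom{2N-j-3}{N-j-1}\frac{(2\tau_i-\tau_1-\tau_2)^{j-2N+2}}{(t+\tau_i)^j}.
\]
Thus \eqref{eq:FEdec} is $e^{\Theta_\kappa\Psi_{\kappa1}}$ in the notation of \cite[Lemma 6]{Liu}, and its derivative is the density given there.

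With these substitutions, \eqref{eq:thm2} becomes Theorems 3 and 4 of~\cite{Liu}, up to three misprints. The symbols $\iota_n,\iota_m$ should be $\iota_{n*},\iota_{m*}$. The factor $\iota_{n*}/p!$ should be $\iota_{n*}^p/p!$. In the case $\theta=1/N$, the sum over $u$ is printed twice.

\end{document}
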